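# Mordell–Weil groups in iterated towers of rational function fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f$ be a complex polynomial which reduces to a power of Frobenius at some prime, for example $u^2+c$ with $c$ an algebraic integer. We prove that a non-isotrivial elliptic curve over $\mathbb C(t)$ has finitely generated Mordell–Weil group over the tower $t=f^{\circ n}(u)$, provided that its bad fibres over the affine line are multiplicative and do not lie over periodic points of $f$. This answers Ulmer's question on ranks in towers of rational function fields for a class of towers whose Galois closures have unbounded genus. The proof combines an explicit reciprocity law with a differentiation argument in $\mathbb B_{\rm dR}^+$.

## 1 Introduction

### 1.1 Statement of the main results

Let $E$ be a non-isotrivial elliptic curve over $\mathbb C(t)$. Ulmer [Ul] proved that a very general $E$ of height at least $3$ has no non-zero point over any rational extension $\mathbb C(u)$ of $\mathbb C(t)$. For arbitrary $E$, his conjecture on rational curves [Ul, §6] would imply that the rank is bounded in every tower of rational function fields.

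The most studied tower is the Kummer tower $\mathbb C(t^{1/n})$; see Stiller [St], Fastenberg [Fa], Silverman [Si] and Ellenberg [El]. Dolce and Tropeano [DT] recently proved finite generation over all abelian towers with fixed branch locus. They deduce a positive answer to Ulmer's question when the Galois closures of the levels have bounded genus [DT, Proposition 6.2]. For the iterates of a polynomial, this condition forces the monodromy groups to be cyclic or dihedral. For $u^2+c$ it holds only when $c=0$ or $c=-2$.

In this paper we treat iterated towers with no condition on the monodromy. For $f\in\mathbb C[u]$, choose $u_0=t,u_1,u_2,\dots$ with $f(u_{n+1})=u_n$, and put $L_n=\mathbb C(u_n)$ and $L_\infty=\bigcup L_n$. We say that $f$ is *of Frobenius type* if its degree $q>1$ is a power of a prime $p$ and if, under some isomorphism $\mathbb C\cong\overline{\mathbb Q}_p$, it is affinely conjugate to a monic integral polynomial with reduction $u^q$. Examples are:

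* $u^q+c$, where $c$ is an algebraic integer or is transcendental;
* every post-critically finite polynomial of prime power degree, by Epstein's integrality theorem [Ep].

**Theorem 1.1.** *Let $f$ be of Frobenius type, and let $E$ be a non-isotrivial elliptic curve over $\mathbb C(t)$. Suppose that at every point $s\in\mathbb A^1(\mathbb C)$ of bad reduction the reduction is multiplicative and $s$ is not periodic under $f$. Then $E(L_\infty)$ is finitely generated.*

There is no condition on the fibre at infinity, on the height of $E$, or on the reduction of $E$ modulo $p$. We do not treat additive fibres over $\mathbb A^1$ or bad fibres over periodic points, and Ulmer's question for arbitrary towers remains open.

A fixed complex number escapes to infinity under $u^q+c$ when $c$ is large in the archimedean sense. This gives the following consequence.

**Corollary 1.2.** *Let $E$ be non-isotrivial and semistable over $\mathbb A^1$, and let $q$ be a prime power. For all but finitely many $c\in\mathbb Z$, the Mordell–Weil group of $E$ over the tower of $u^q+c$ is finitely generated.*

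For example, Theorem 1.1 applies to the Legendre curve and $u^2+c$ for every integer $c\neq 0,-1,-3$.

The proof is $p$-adic. In Section 3 we attach to a new point of $E(L_n)$ a non-zero vector $c$ of rational numbers, indexed by the bad fibres at level $n$. A reciprocity law shows that a fixed proportion of the moments of $c$ almost vanish. It rests on inverting the connection on elements of trace zero. This is a de Rham counterpart of the acyclicity of the $\psi=0$ part of a $(\varphi,\Gamma)$-module, due to Cherbonnier and Colmez [CC] and, for imperfect residue fields, to Zerbes [Ze].

Since $c$ is rational, the resulting relations also hold in $\mathbb B_{\rm dR}^+$, where they can be differentiated (Section 4). In Section 5 we show that the differentiated relations control all moments of $c$. This contradicts a lower bound for the moments which is proved in Section 2.

### 1.2 Notation

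* We identify $\mathbb C$ with $\overline{\mathbb Q}_p\subset\mathbb C_p$. From now on $|\cdot|$ is the $p$-adic absolute value, and $O$ is the ring of integers of $\mathbb C_p$.
* $\|\cdot\|$ is the Gauss norm of a polynomial or rational function, and $\eta$ is the corresponding point of the Berkovich line.
* For a finite extension $K$ of $\mathbb Q_p$, we write $\pi$ for a uniformizer, $\mathcal G_K$ for the absolute Galois group and $\chi$ for the cyclotomic character.
* $C$ denotes a positive constant which may change from line to line. It never depends on the level $n$ or on the vector $c$.

## 2 The iterated tower

### 2.1 Backward orbits

Assume that $f$ is monic with reduction $u^q$. Write $F_n=f^{\circ n}$ and $d_n=q^n$, and let $S\subset\mathbb A^1$ be the set of points of bad reduction.

No point of $S$ is periodic, so each critical orbit meets $S$ only finitely often. After replacing $E$ by its pullback to some $L_l$, we may therefore assume that every $F_n$ is unramified over $S$.

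Choose a finite extension $K$ of $\mathbb Q_p$ over which $f$, $E$ and the points of $S$ are defined and the fibres over $S$ are split. After replacing $f$ by an iterate and $K$ by an unramified extension, we may assume that $K$ has residue field $\mathbb F_q$. None of this changes $L_\infty$.

Choose $\varpi\in K$ with $|\varpi|=\|f'\|$, and put
$$\lambda=|\varpi|<1,\qquad \phi=f'/\varpi,\qquad Y_n=F_n'/\varpi^n=\prod_{i<n}\phi\circ F_i .$$

**Definition.** Let $R_n=F_n^{-1}(S)$, and let $X=\varprojlim R_n$ be the space of backward orbits of $S$. Denote the projections by $u_n:X\to R_n$ and the uniform probability measure on $X$ by $\mu$.

**Lemma 2.1.**

(i) *For $0\ne h\in\mathbb C_p(u)$ we have $\log(|h(u)|/\|h\|)=O(1/d_n)$ as $n\to\infty$, uniformly for $u\in R_n$. In particular, $R_n$ tends to $\eta$.*

(ii) *For all $n$ and all $u\in R_n$ we have $|u|^{d_n}\le C$ and $C^{-1}\le|Y_n(u)|\le C$.*

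(iii) *The $\mathcal G_K$-orbits in $X$ are open.*

*Proof.* Let $(u_n)$ be a backward orbit of $s\in S$. If $|s|>1$, then $|u_n|=|s|^{1/d_n}$.

If $|s|\le1$, then all $u_n$ lie in the residue disc of $s$. By Hensel's lemma this disc contains a fixed point $a\in K$, and $a\neq s$. We have
$$|u_{n-1}-a|\le\max\big(|u_n-a|^q,\ |\pi|\,|u_n-a|\big),$$
so $0<-\log|u_n-a|\le C/d_n$.

In both cases (i) follows for linear $h$, and hence for all $h$. The factors of $Y_n(u_n)=\prod_{i=1}^n\phi(u_i)$ are non-zero, so (i) gives (ii). The same estimates show that $[K(u_n):K]\ge d_n/C$. Hence every Galois orbit has measure at least $1/C$. The orbits are closed and finite in number, so they are open. ∎

### 2.2 Moments

**Definition.** Let $V_n$ be the space of vectors $c\in\mathbb Q_p^{R_n}$ whose sum over each fibre of $f:R_n\to R_{n-1}$ is zero. Put
$$|c|=\max_u|c_u|,\qquad \|c\|_*=\max_{s\in S,\ 0\le b<d_n}\Big|\sum_{F_n(u)=s}c_uu^b\Big| .$$

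For $g:X\to\mathbb C_p$, let ${\rm Lip}(g)$ be the supremum of $\lambda^{-l}|g(x)-g(x')|$ over all $l\geq 0$ and all $x,x'$ with $u_l(x)=u_l(x')$. Put
$$\|g\|_m=\max\big(\sup|g|,\ \lambda^m\,{\rm Lip}(g)\big).$$
These norms are submultiplicative, and $\|g\|_0\le\lambda^{-m}\|g\|_m$. If $g$ factors through $R_m$, then $\|g\|_m=\sup|g|$.

For every $n$ and every $u\in R_n$, fix a point $x_u\in X$ above $u$. For a polynomial $H$, write
$$[c,g,H]=\sum_{u\in R_n}c_u\,g(x_u)H(u).$$

**Lemma 2.2.** *If $\deg H<d_n$, then $|[c,g,H]|\le C\,\|g\|_0\|H\|\,\|c\|_*$.*

*Proof.* Put $g_0(s)=g(x_s)$, and $g_l(w)=g(x_w)-g(x_{f(w)})$ for $w\in R_l$ and $l\geq 1$. Then $g(x_u)=\sum_{l\le n}g_l(F_{n-l}(u))$ and $|g_l|\le\lambda^{l-1}\|g\|_0$.

Let $w\in R_l$ lie over $s$. On $F_n^{-1}(s)$, the characteristic function of the points above $w$ is
$$\frac{F_l(z)-s}{(z-w)F_l'(w)},\qquad z=F_{n-l}(u).$$
This is a polynomial in $u$ of degree less than $d_n$, and its norm is at most $C\lambda^{-l}$ by Lemma 2.1(ii). Multiply it by $H$, reduce modulo $F_n-s$, and sum over $l$ and $w$. ∎

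The next result uses that $c$ takes its values in a locally compact field.

**Proposition 2.3.** *Let $A>0$. For $n\gg0$, every non-zero $c\in V_n$ satisfies $\|c\|_*>A\lambda^n|c|$.*

*Proof.* Suppose that $|c|=1$ and $\|c\|_*\le A\lambda^n$. Fix a large integer $J$, and take $n$ large in terms of $J$. The constants below may depend on $A$, but not on $J$.

Choose $u\in R_n$ with $|c_u|=1$, put $s=F_n(u)$, and define
$$g(z)=\frac1{F_n'(z)}\sum_{F_n(u')=s}c_{u'}\frac{F_n(z)-s}{z-u'} .$$
Then $g(u')=c_{u'}\in\mathbb Z_p$ for $u'\in F_n^{-1}(s)$. The sum is a polynomial of degree less than $d_n$ and norm at most $\|c\|_*$.

Fix $\rho<1$ with $\rho^q>|\pi|$, and put $\rho_j=\rho^{1/q^j}$. Consider closed discs of radius $r$ centred at a point of $R_l$, where $l\gg0$. The Taylor expansion of $f$ and Lemma 2.1 show the following.

* If $\rho\le r<1$, then $f$ maps the disc with degree $q$ onto a disc of radius $r^q$.
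* If $r\le\rho$, then the image has radius at most $\rho^{q-1}r$.
* If $r<\lambda/2$, then $f$ is injective on the disc.

For $j\le J$, let $D_j$ be the closed disc of radius $\rho_j$ around $u$. It contains the set $T_j=F_j^{-1}(F_j(u))$, which has $q^j$ elements. Moreover,
$$\text{for } i\le j,\text{ a disc of radius }\rho_i\text{ contains at most }Cq^i\text{ points of }T_j. \tag{1}$$

The discs $F_i(D_J)$, for $i<n$, contain no zero of $\phi$. When $n-i$ is large this follows from Lemma 2.1(i). For the remaining $i$, the radii tend to $0$ as $n\to\infty$. Hence $|Y_n|$ is constant on $D_J$, and $g$ is analytic there with $|g|\le C$.

The values of $g$ on $T_1$ have sum zero, and one of them is a unit. It follows that
$$\sup_{D_1}|g-a|\ge|q|\qquad\text{for all }a\in\mathbb Z. \tag{2}$$
Choose $r\in\mathbb N$ with $|p^r|<|q|/2$, and let $B=\prod_{0\le a<p^r}(g-a)$. Let $Z_j$ be the number of zeros of $B$ in $D_j$. We have $\sup_{D_1}|B|\ge1/C$ and $\sup_{D_J}|B|\le C$. The Newton polygon of $B$ therefore gives $\sum_{1\le j<J}Z_jq^{-j}\le C$. So there is a $j$ with $1\leq j<J$ and
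$$jZ_jq^{-j}\le C/\log J .$$

Remove from $T_j$ the points within distance $\rho$ of a zero of $B$. By (1), at least half of $T_j$ remains if $J$ is large. For each zero $\beta\in D_j$, (1) also shows that the sum of $-\log|z-\beta|$ over the remaining points $z$ is at most $Cj$. Hence some $z\in T_j$ satisfies
$$\log\frac{\sup_{D_j}|B|}{|B(z)|}\le CjZ_jq^{-j}<\log2 .$$
Each factor of $B$ contributes a non-negative amount to the left-hand side. By (2), we get $|g(z)-a|>|q|/2$ for all $0\le a<p^r$. This is impossible, since $g(z)\in\mathbb Z_p$. ∎

## 3 An explicit reciprocity law

### 3.1 Polynomials of trace zero

Let ${\rm Tr}:\mathbb C_p[u]\to\mathbb C_p[f(u)]$ be the trace. It increases neither the degree nor the norm. Denote its kernel by $\mathcal T$.

**Lemma 3.1.** *There is a constant $C_0$ such that $\|G\|\le C_0\|G'\|$ for all $G\in\mathcal T$.*

*Proof.* Let $z$ be a point over $\eta$ in an extension of $\mathbb C_p$. The solutions $z'$ of $f(z')=f(z)$ satisfy $|z'-z|\le|\pi|^{1/q}$. Since $\|G^{(i)}/i!\|\le\|G'\|/|i|$, we have $|G(z')-G(z)|\le C\|G'\|$. Now use $qG(z)=\sum_{z'}(G(z)-G(z'))$. ∎

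**Definition.** Fix $n$, and regard $u$ as the coordinate at level $n$, so that $u_m=F_{n-m}(u)$ and $t=F_n(u)$. For $m<n$ and $H\in\mathcal T$, the form $H\,du_m$ has trace zero. It therefore has a unique primitive in $\mathcal T$, which we call $I_mH$.

By Lemma 3.1,
$$\|I_mH\|\le C_0\lambda^{n-m}\|H\|,\qquad \deg I_mH=\deg H+d_{n-m}. \tag{3}$$

Choose an equation $y^2=x^3+a_4(t)x+a_6(t)$ for $E$ which is minimal over $\mathbb A^1$. Put $\omega=dx/2y$ and
$$\kappa=\max\big(\tfrac14\deg a_4,\ \tfrac16\deg a_6\big)>0 .$$
Let $\mathcal H$ be the first relative de Rham cohomology of $E$ over $U=\mathbb A^1\setminus S$. It carries the Gauss–Manin connection $\nabla$ and a horizontal alternating pairing $\langle\ ,\ \rangle$. Fix a small $\epsilon\in|K^\times|$, and let $W=\{t:|t-s|\ge\epsilon\text{ for all }s\in S\}$.

**Lemma 3.2.** *For $n\gg0$ and all $H\in\mathcal T$, the series*
$$\Xi=\sum_{k\ge0}(-1)^k(I_0^kH)\,\nabla_t^k\omega$$
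*converges on $F_n^{-1}(W)$ and satisfies $\nabla\Xi=\omega\otimes dH$.*

*Proof.* The connection is regular singular at infinity. Hence, in a fixed algebraic basis,
$$|\nabla_t^k\omega|\le C^{k+1}\max(1,|t|)^{C-k}\qquad\text{on }W.$$
By (3),
$$|I_0^kH|\le(C_0\lambda^n)^k\|H\|\max(1,|u|)^{\deg H}\max(1,|t|)^k.$$
So the series converges once $CC_0\lambda^n<1$. Its derivative telescopes. ∎

### 3.2 The reciprocity law

We recall two standard facts about the universal vector extension $E^\natural$ of $E$ over $U$ (see [MM] and [Co]). Its Lie algebra is $\mathcal H$, and its vector subgroup is the line spanned by $\omega$. We normalise the pairing so that $\langle\omega,\sigma\rangle$ is the value of $\omega$ on the image of $\sigma$ in ${\rm Lie}\,E$.

(a) For a smooth algebraic or rigid curve $T$ over $U$, the canonical connection on $E^\natural$ gives a homomorphism ${\rm dlog}:E^\natural(T)\to H^0(T,\mathcal H\otimes\Omega^1_T)$. It satisfies ${\rm dlog}(\exp\sigma)=\nabla\sigma$.

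(b) Let $s\in S$. Over $0<|t-s|\le\epsilon$, the curve $E$ is a Tate curve, and $\mathbb G_m\to E$ lifts to a horizontal homomorphism $\iota:\mathbb G_m\to E^\natural$. Thus ${\rm dlog}\,\iota(z)=v_s\otimes dz/z$ for a horizontal section $v_s$ of $\mathcal H$.

The function $w_s=\langle\omega,v_s\rangle$ is the ratio of $\omega$ to the canonical differential of the Tate curve. It is analytic on $|t-s|\le\epsilon$ and defined over $K$, and $w_s(s)\ne0$.

Let $E_1$ be the kernel of reduction of the semistable model of $E$ over an algebraic closure of $\mathbb C((1/t))$. The differential $t^\kappa\omega$ is a generator for this model. So a point $P\in E(L_n)\cap E_1$ has a formal logarithm $\nu_P\in\mathbb C((1/u))$ with respect to $\omega$, and
$${\rm ord}_{u=\infty}\,\nu_P>\kappa d_n . \tag{4}$$

**Proposition 3.3.** *Let $n\gg0$ and $P\in E(L_n)\cap E_1$. There is a $c\in V_n$ such that for all $H\in\mathcal T$,*
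$${\rm Res}_{u=\infty}\,\nu_P\,dH=\sum_{s\in S}\ \sum_{F_n(u)=s}c_u\sum_{k\ge0}(-1)^kw_s^{(k)}(s)\,(I_0^kH)(u). \tag{5}$$

*Proof.* Lift $P$ to a section $\tilde P$ of $E^\natural$ over the affine curve $F_n^{-1}(U)$. Let $\alpha=\langle\Xi,{\rm dlog}\,\tilde P\rangle$. The trace of $\alpha$ to the $t$-line is an analytic form on $W$. For large $R$, its residue on the circle $|t|=R$ is the sum of its residues on the circles $|t-s|=\epsilon$. We compute these residues using
$$\langle\Xi,\nabla\sigma\rangle=d\langle\Xi,\sigma\rangle-\langle\omega,\sigma\rangle\,dH . \tag{6}$$

If $R$ is large, then $\nu_P$ converges on $|t|=R$. On this circle $\tilde P=\exp\sigma$ with $\langle\omega,\sigma\rangle=\nu_P$. By (6), the residue there is the left-hand side of (5).

The preimage of the disc $|t-s|\le\epsilon$ is a disjoint union of discs. As Berkovich spaces, these remain simply connected when $R_n$ is removed. So $P$ lifts there to an invertible analytic function $z$, which is necessarily meromorphic at the punctures. Put $c_u={\rm ord}_u z$.

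We have $\tilde P=\iota(z)+g\omega$ for some function $g$. By (6), $\alpha$ differs by an exact form from
$$\langle\Xi,v_s\rangle\frac{dz}z=\sum_{k\ge0}(-1)^kw_s^{(k)}(t)\,(I_0^kH)\,\frac{dz}z .$$
The series is analytic on the whole preimage of the disc. Hence the residue on $|t-s|=\epsilon$ is the term of (5) indexed by $s$.

Finally, every $I_0^kH$ has trace zero. We may therefore subtract from $c$ its average on each fibre of $f$, which puts $c$ in $V_n$. ∎

**Corollary 3.4.** *Let $n\gg0$, and suppose that ${\rm rank}\,E(L_n)>{\rm rank}\,E(L_{n-1})$. Then there is a non-zero $c\in V_n$ for which the right-hand side of (5) vanishes for all $H\in\mathcal T$ with $\deg H\le\kappa d_n$.*

*Proof.* Choose $P\in E(L_n)$ of infinite order with trace zero in $E(L_{n-1})$. We first show that a multiple of $P$ lies in $E_1$. The extension $L_n/L_{n-1}$ is totally ramified at infinity. For large $n$, the reduction there is either additive at both levels or semistable at both levels. Replace $P$ by a multiple which lies in the identity component. In the additive case, $P\in E_1$. In the semistable case, the local conjugates of $P$ all have the same reduction, so $qP\in E_1$.

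We may thus assume that $P\in E_1$. Let $c$ be given by Proposition 3.3. The vanishing follows from (4).

Suppose that $c=0$. Then ${\rm Res}\,\nu_P\,dH=0$ for all $H\in\mathcal T$. The same holds for $H\in\mathbb C_p[f(u)]$, because $\nu_P$ has trace zero. So it holds for all polynomials, and (4) gives $\nu_P=0$. This contradicts $P\ne0$. ∎

## 4 The period of a backward orbit

### 4.1 Construction

Let $\mathbf A=W_{O_K}(O^\flat)$, with Fontaine's map $\theta:\mathbf A\to O$ [Fo]. Let $\xi$ be a generator of $\mathbb Z_p(1)\subset\mathbb B^+_{\rm dR}$. The ring $\mathbb B_j=\mathbb B_{\rm dR}^+/\xi^{j+1}$ is a Banach $K$-algebra whose unit ball is the image of $\mathbf A$. It contains $\overline K$, and $\xi^j\mathbb C_p$ is a closed subspace of it. If a family of elements of $\mathbb B_j$ is bounded and its image under $\theta$ is bounded away from zero, then the family of inverses is bounded.

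Put $\mathfrak a=(\pi,\ker\theta)$. Since $f\equiv u^q\bmod\pi$, points of $\mathbb P^1(\mathbf A)$ which agree modulo $\mathfrak a^i$, with $i\geq1$, have images under $f$ which agree modulo $\mathfrak a^{i+1}$. It follows that each $x\in X$ lifts uniquely to a backward orbit $(\hat u_n(x))$ in $\mathbb P^1(\mathbf A)$. Explicitly, $\hat u_n=\lim_kF_k(\tilde u_{n+k})$ for arbitrary lifts $\tilde u_i$ of the $u_i(x)$. This construction is familiar from Lubin–Tate theory and from the work of Cais and Davis [CD].

**Definition.** Define functions $X\to\mathbb C_p$ by
$$\tau=\theta\Big(\frac{u_0-\hat u_0}{\xi}\Big),\qquad \Gamma_m=\frac{\tau}{Y_m(u_m)} .$$

**Note.** For fixed $j$, the elements $\hat u_n^{\,b}$ with $0\le b\le d_n$ are bounded in $\mathbb B_j$, uniformly in $n$ and $x$. If $|u_0|\le1$, they lie in $\mathbf A$. Otherwise their inverses lie in $\mathbf A$, and Lemma 2.1(ii) applies. It follows that the elements $Y_n(\hat u_n)^{\pm1}$ are also bounded.

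**Lemma 4.1.**

(i) *$\|\tau\|_0<\infty$.*

(ii) *$\tau(\sigma x)=\chi(\sigma)\,\sigma(\tau(x))$ for $\sigma\in\mathcal G_K$.*

(iii) *$\tau$ has no zero.*

*Proof.* If $u_l(x)=u_l(x')$, then
$$\hat u_0(x)-\hat u_0(x')\equiv F_l'(u_l(x))\big(\hat u_l(x)-\hat u_l(x')\big)\pmod{\xi^2}. \tag{7}$$
The last factor is bounded, and $|F_l'(u_l)|\le C\lambda^l$. This proves (i). Part (ii) follows from the uniqueness of the lifts.

For (iii), suppose that $\tau(x)=0$. By (ii) and Lemma 2.1(iii), $\tau$ vanishes near $x$. By (7), the point $w_l=u_l(x)$ then has the following property for $l\gg0$: its lift modulo $(\ker\theta)^2$ does not depend on the choice of a backward orbit of $w_l$.

Let $\mathbf C$ be the ring of bounded sequences in $\mathbb C_p$, modulo those which tend to zero along a fixed non-principal ultrafilter. It is a complete algebraically closed field. The sequence $(w_l)$ defines a point $w\in\mathbf C$, which lies over $\eta$ by Lemma 2.1(i). Every backward orbit of $w$ comes from a sequence of backward orbits of the $w_l$. By functoriality of $\mathbf A$ and uniqueness of the lifts, $w$ has the same property as the $w_l$.

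Let $L$ be the closure of $K(w)$. It is a complete discrete valuation field with residue field $\mathbb F_q(w)$. Let $\mathbb C_L$ be its completed algebraic closure in $\mathbf C$. The lift $\hat w$ modulo $(\ker\theta)^2$ is defined over $\mathbb C_L$, and it is $\mathcal G_L$-invariant by what we have just shown. Dividing it by the Teichmüller lift of a system of $p$-power roots of $w$, we see that the Kummer class of $w$ vanishes in $H^1(\mathcal G_L,\mathbb C_L(1))$. By Hyodo [Hy], this group is isomorphic to the module of continuous differentials of $L$, and the Kummer class corresponds to $dw/w\ne0$. This is a contradiction. ∎

### 4.2 Differentiating the reciprocity law

Define a locally constant function $\gamma:X\to K^\times$ by $\gamma(x)=w_s(s)$, where $s=u_0(x)$.

**Proposition 4.2.** *Fix $m,j\ge0$. Let $n\gg0$, and let $c$ be as in Corollary 3.4. For all $H\in\mathcal T$ with $\deg H\le\kappa d_n-jd_{n-m}$,*
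$$\big|[c,\gamma\Gamma_m^j,H]\big|\le C_{m,j}\,\lambda^n|c|\,\|H\| .$$

*Proof.* By choosing an orthonormal basis, we may assume that $H\in K[u]$ and $\|H\|=1$. In this proof the constants may depend on $m$ and $j$.

Put $G=(\varpi^{m-n}I_m)^jH$. By (3), $\|G\|\le C$ and $\deg G\le\kappa d_n$. Apply Corollary 3.4 to $G$, and reduce the terms with $k\ge1$ modulo $F_n-s$. We obtain
$$\sum_{s\in S}\ \sum_{F_n(u)=s}c_u\big(w_s(s)G+G_s\big)(u)=0, \tag{8}$$
where $G_s\in K[u]$ has degree less than $d_n$ and $\|G_s\|\le C\lambda^n$. This is an identity in $\overline K$, so it holds in $\mathbb B_j$.

Let $D=Y_n^{-1}\,d/du=\varpi^n\,d/dt$. Let $u\in R_n$ lie over $s$, and take the lifts along $x_u$. Since $F_n$ is étale at $u$, Taylor's formula gives, for $Q\in K[u]$,
$$\varpi^{nj}Q(u)=\sum_{r=0}^j\varpi^{n(j-r)}\,(D^rQ)(\hat u_n)\,\frac{(s-\hat u_0)^r}{r!}\qquad\text{in }\mathbb B_j .$$
Suppose that $\deg Q\le Cd_n$. Then $Y_n^{2r}D^rQ$ is a polynomial of degree at most $Cd_n$ and norm at most $\|Q\|$. By the Note in Section 4.1, the terms with $r<j$ have norm at most $C\lambda^n\|Q\|$. The term with $r=j$ is $\xi^j\tau(x_u)^j(D^jQ)(u)/j!$, and it has norm at most $C\|Q\|$. Substituting in (8), we find
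$$\Big|\sum_uc_u\,\gamma(x_u)\,\tau(x_u)^j(D^jG)(u)\Big|\le C\lambda^n|c| .$$

Finally, write $D=Y_m(u_m)^{-1}D_m$, where $D_m=\varpi^{n-m}\,d/du_m$. We have $D_m^jG=H$, and $\|D_m^iG\|\le C$ for $i\le j$. Each time $D_m$ acts on a function of $u_m$, it produces a factor $\varpi^{n-m}$. Hence
$$\big|D^jG-Y_m(u_m)^{-j}H\big|\le C\lambda^n\qquad\text{on }R_n,$$
which finishes the proof. ∎

## 5 Approximation by polynomials of small degree

This section is devoted to the following result. The constants in its proof do not depend on $m$.

**Proposition 5.1.** *Let $g:X\to\mathbb C_p$ be locally constant, and let $\delta,\varepsilon>0$. There are an integer $m$ and a polynomial $P\in\mathbb C_p[u,\Gamma]$ of total degree at most $\delta d_m$ such that*
$$\|g-P(u_m,\Gamma_m)\|_0\le\varepsilon .$$

### 5.1 Limit points

Let $L$ and $\mathbb K$ be the completions of $K(u)$ and $\mathbb C_p(u)$ for the Gauss norm. The substitution $f^*:u\mapsto f(u)$ lifts the $q$-power Frobenius of the residue field of $L$. It therefore extends to a Frobenius lift on $\widehat{L^{\rm ur}}$, with fixed field $K$.

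As usual for a unit-root Frobenius module, successive approximation gives a unit $\Omega\in\widehat{L^{\rm ur}}$ such that
$$\phi\cdot f^*\Omega=\Omega . \tag{9}$$
It is unique up to $O_K^\times$. So $\sigma\Omega=\psi(\sigma)\Omega$ for a character $\psi$ of ${\rm Gal}(L^{\rm ur}/L)$ with values in $O_K^\times$.

For $a\in\mathbb C_p$, let $y_a$ be the point of the Berkovich plane over $\mathbb C_p$ given by $P\mapsto|P(u,a/\Omega)|$. The points $(u_m(x),\Gamma_m(x))$ lie in a fixed polydisc. Let $Z$ be the set of their accumulation points in the Berkovich plane as $m\to\infty$ and $x$ varies.

**Lemma 5.2.** *There is a compact $O_K^\times$-stable set $\mathcal K\subset\mathbb C_p^\times$ such that $Z\subset\{y_a:a\in\mathcal K\}$.*

*Proof.* For $0<\varepsilon<1$, let $U_\varepsilon$ be the multiplicative group $\{|z-1|\le\varepsilon\}$. The set $O_K^\times\Omega$ is Galois stable, and it is finite modulo $U_{\varepsilon/2}$. So we can choose a monic $Q\in K(u)[T]$ whose roots have the same image modulo $U_{\varepsilon/2}$ as $O_K^\times\Omega$.

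By (9), the sets
$$\{\text{roots of }Q(u,T)\}\qquad\text{and}\qquad \phi(u)\cdot\{\text{roots of }Q(f(u),T)\}$$
agree modulo $U_{\varepsilon/2}$ at $\eta$. By continuity of roots and Lemma 2.1(i), they agree modulo $U_\varepsilon$ for all $u\in R_m$ and $m\ge m_0$. We take $m_0$ so large that these roots are non-zero.

We have $\Gamma_{m+1}=\Gamma_m/\phi(u_{m+1})$. Hence the set
$$\Gamma_m(x)\cdot\{\text{roots of }Q(u_m(x),T)\}$$
is independent of $m\ge m_0$ modulo $U_\varepsilon$. By Lemma 4.1, $\Gamma_{m_0}$ is continuous and has no zero. So all these sets lie in a finite union $\Sigma_\varepsilon$ of discs $aU_\varepsilon$ with $a\in\mathbb C_p^\times$. We may take $\Sigma_\varepsilon$ to be $O_K^\times$-stable.

A point of $Z$ lies over $\eta$. By passing to the limit, we see that any value of $\Gamma\Omega$ at this point lies in one of the discs of $\Sigma_\varepsilon$. As this holds for every $\varepsilon$, the value belongs to $\mathbb C_p$. It lies in $\mathcal K=\bigcap_\varepsilon\Sigma_\varepsilon$, which is closed and totally bounded. ∎

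### 5.2 An auxiliary curve

**Lemma 5.3.** *Let $\delta>0$. There are a monic $Q\in O[u][T]$, whose discriminant has Gauss norm $1$, and an element $\Psi\in\mathbb C_p(u)[\Gamma]$ with the following property. For infinitely many $m$ there is a function $z_m:R_m\to\mathbb C_p$ with $Q(u,z_m(u))=0$ such that:*

(i) *$\|\Psi(u_m,\Gamma_m)-z_m\|_m\le1/4$;*

(ii) *every $g:R_m\to\mathbb C_p$ has the form $G(u,z_m(u))$ for a polynomial $G$ with*
$$\deg_TG<\deg_TQ,\qquad \deg_uG\le\delta d_m,\qquad \|G\|\le C\lambda^{-m}\sup|g|.$$

*Proof.* For (i), it is enough to arrange that
$$|Q(u,\Psi)|<1/8\qquad\text{at }y_a\text{ for all }a\in\mathcal K. \tag{10}$$
Indeed, by Lemma 5.2 the same inequality then holds at all points $(u_m(x),\Gamma_m(x))$ for $m\gg0$. For $u\in R_m$, the roots of $Q(u,T)$ have mutual distances $1+o(1)$. So $\Psi(u_m,\Gamma_m)$ lies within $1/4$ of a unique root. By Lemma 4.1(i), $\Gamma_m$ is within $C\lambda^m$ of a function of $u_m$ in the norm $\|\cdot\|_m$. Hence this root depends only on $u_m$, and (i) holds.

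For (ii) we use the following consequence of Lemma 2.1(ii):
$$\prod_{u'\in R_m,\ u'\ne u}|u-u'|\ge\lambda^m/C\qquad(u\in R_m). \tag{11}$$
Since $|u'|^{d_m}\le C$, the same bound holds for any subproduct, and also for chordal distances.

Let $M$ be the image under $\psi$ of ${\rm Gal}(\mathbb K^{\rm ur}/\mathbb K)={\rm Gal}(L^{\rm ur}/LK^{\rm ur})$. We distinguish two cases. In both we use Kaplansky's theorem [Ka] that a continuous function on a compact subset of $\mathbb C_p$ is a uniform limit of polynomials.

*Case 1: $M$ has finite order $r$.* Then $\Omega^r$ lies in $\mathbb K$, and it is fixed by the inertia group of $K$ acting on coefficients.

Push $\mu$ forward by $(u_m,\Gamma_m)$, and take a weak limit of these measures along a non-principal ultrafilter. The limit is supported on $Z$. Its image under the continuous map $y_a\mapsto a^r=\Gamma^r\Omega^r$ is a probability measure on $\mathcal K'=\{a^r:a\in\mathcal K\}$. By Lemma 4.1(ii), this measure is invariant under $b\mapsto\chi(\sigma)^r\sigma(b)$ for $\sigma$ in the inertia group.

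An atom would have a finite orbit. It would therefore give a non-zero element of $\mathbb C_p(r)$ fixed by an open subgroup of the inertia group. There is no such element, by Tate's theorem [Ta]. So $\mathcal K'$ has a finite partition into open and closed sets of measure less than $\delta/(2\#S)$.

Label these sets by elements $b_i\in O$ with distinct residues. Choose a polynomial $P$ within $1/10$ of the resulting step function on $\mathcal K'$. Put
$$Q=\prod_i(T-b_i),\qquad \Psi=P(\Gamma^rN(u)),$$
where $N\in\mathbb C_p(u)$ is sufficiently close to $\Omega^r$. Then (10) holds.

For infinitely many $m$, each fibre of $z_m$ has fewer than $\delta d_m/2$ elements. Interpolate in $u$ on each fibre by Lagrange's formula, using (11), and then interpolate in $T$. This gives (ii).

*Case 2: $M$ is infinite.* Choose an open subgroup $M_1$ of index $e>2\#S/\delta$, and let $\mathbb K_1/\mathbb K$ be the corresponding unramified extension. Choose a generator of the residue field extension which is integral over $\overline{\mathbb F}_p[u]$. Lift its minimal polynomial to a monic $Q\in O[u][T]$, and let $z\in\mathbb K_1$ be a root of $Q$.

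The finite group $M/M_1$ acts freely on the profinite set $\mathcal K/M_1$. So there is an open and closed $M_1$-stable subset $\mathcal K_1\subset\mathcal K$ whose $e$ translates partition $\mathcal K$. Choose a polynomial $P$ within $1/10$ of the characteristic function of $\mathcal K_1$ on $\mathcal K$.

Choose a finite unramified Galois extension $\mathbb K_2/\mathbb K$ containing $\mathbb K_1$ and an element $\Omega'$ sufficiently close to $\Omega$. Choose also an integer $\beta$ of $\mathbb K_2$ with ${\rm Tr}_{\mathbb K_2/\mathbb K_1}\beta=1$. Consider
$$\sum_{\sigma\in{\rm Gal}(\mathbb K_2/\mathbb K)}\sigma(\beta z)\,P(\Gamma\,\sigma\Omega')\ \in\ \mathbb K[\Gamma].$$
At $y_a$, the value $P(\Gamma\,\sigma\Omega')$ is within $1/10$ of $1$ if $a\psi(\sigma)\in\mathcal K_1$, and within $1/10$ of $0$ otherwise. The first alternative holds on exactly one coset of ${\rm Gal}(\mathbb K_2/\mathbb K_1)$. So the sum is within $1/10$ of a conjugate of $z$. Approximating its coefficients by rational functions gives a $\Psi$ satisfying (10).

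It remains to prove (ii). For a suitable $l$, the polynomial $Q$ defines a curve $\mathcal C$ in the total space of $\mathcal O(l)$ over $\mathbb P^1_O$. This curve is finite and flat of degree $e$ over $\mathbb P^1_O$, and its special fibre is integral. Let $\mathcal Z\subset\mathcal C$ be the closure of the points $(u,z_m(u))$ for $u\in R_m$. It is finite and flat over $O$, of degree $\#S\cdot d_m<e\delta d_m/2$.

Put $k=\lfloor\delta d_m\rfloor$. For $m\gg0$, the ideal sheaf of $\mathcal Z$ twisted by $\mathcal O(k)$ has no $H^1$ on the special fibre, by duality and comparison of degrees. By Nakayama's lemma, the map
$$H^0(\mathcal C,\mathcal O(k))\to H^0(\mathcal Z,\mathcal O(k))$$
is surjective.

Suppose that $\sup|g|\le1$, and regard $g$ as a section of $\mathcal O(k)$ over $R_m$, using the standard trivialisation over $\mathbb A^1$. By Lagrange's formula and (11), this section extends to the closure of $R_m$ in $\mathbb P^1_O$ after multiplication by a constant of absolute value at least $\lambda^m/C$. Pull it back to $\mathcal Z$ and lift it to $\mathcal C$. Dividing by the constant gives $G$. ∎

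### 5.3 Proof of Proposition 5.1

Apply Lemma 5.3 with $\delta/2$ in place of $\delta$, and let $e=\deg_TQ$. Write the discriminant of $Q$ as $\Delta=A\,\partial_TQ+BQ$ with $A,B\in O[u,T]$. Define the Newton iterates
$$\Psi_0=\Psi,\qquad \Psi_{i+1}=\Psi_i-\frac{Q(u,\Psi_i)A(u,\Psi_i)}{\Delta(u)} .$$
If $Q(u,z)=0$, then $\Delta\cdot(\Psi_{i+1}-z)$ is the product of $(\Psi_i-z)^2$ and a fixed integral polynomial in $u$, $z$ and $\Psi_i$.

Put $\varepsilon_i=\|\Psi_i(u_m,\Gamma_m)-z_m\|_m$. We have $\varepsilon_0\le1/4$, and Lemma 2.1(i) gives $\varepsilon_{i+1}\le2\varepsilon_i^2$ for $m\gg0$. So $\varepsilon_i\le\lambda^{3m}$ for some $i=O(\log m)$.

Each step multiplies degrees by at most a constant. Hence $\Psi_i=P_i/h^r$, where $h\in\mathbb C_p[u]$ is a fixed polynomial of norm $1$, and where $r$ and the total degree of the polynomial $P_i$ are at most $m^C$. By Lemma 2.1(i), the functions $h^{\pm er}$ are bounded on $R_m$.

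Take $m$ so large that $g$ factors through $R_m$. Apply Lemma 5.3(ii) to $gh^{-er}$ to obtain $G$, and put $P=h^{er}G(u,\Psi_i)$. This is a polynomial of total degree at most $\delta d_m/2+m^C$, and
$$\|g-P(u_m,\Gamma_m)\|_0\le\lambda^{-m}\|g-P(u_m,\Gamma_m)\|_m\le C\lambda^{-2m}\varepsilon_i\le C\lambda^m .$$
Taking $m$ large finishes the proof. ∎

## 6 Proof of the main theorem

**Proposition 6.1.** *For $n\gg0$, the groups $E(L_n)$ and $E(L_{n-1})$ have the same rank.*

*Proof.* Suppose not, and let $c\ne0$ be as in Corollary 3.4. Fix $k$ with $d_k\ge2/\kappa$. For $w\in R_k$, let $1_w$ be the characteristic function of $u_k^{-1}(w)\subset X$.

Choose $s\in S$ and $b<d_n$ at which the maximum defining $\|c\|_*$ is attained. As $c\in V_n$, we may replace $u^b$ in this moment by $H=u^b-q^{-1}{\rm Tr}(u^b)\in\mathcal T$.

Write $H=\sum_iH_iF_{n-k}^i$ with $\deg H_i<d_{n-k}$. By uniqueness of this expansion, each $H_i$ has trace zero. For $w\in R_k$, put $H_w=\sum_iw^iH_i$. Then $H_w\in\mathcal T$, $\deg H_w\le\kappa d_n/2$ and $\|H_w\|\le C$, and
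$$\|c\|_*\le\max_{w\in R_k}\big|[c,1_w,H_w]\big| .$$

Let $\varepsilon>0$. For each $w$, Proposition 5.1 gives an integer $m$ and a polynomial $P$ of total degree at most $\kappa d_m/2$, both independent of $n$, such that
$$\|1_w-\gamma P(u_m,\Gamma_m)\|_0\le\varepsilon .$$
For a monomial $u^a\Gamma^j$ of $P$, we have
$$[c,\gamma u_m^a\Gamma_m^j,H_w]=[c,\gamma\Gamma_m^j,F_{n-m}^aH_w].$$
The polynomial $F_{n-m}^aH_w$ lies in $\mathcal T$ and has degree at most $\kappa d_n-jd_{n-m}$. So Proposition 4.2 applies to each monomial, and Lemma 2.2 applies to the error term. We obtain
$$\|c\|_*\le\max\big(C\varepsilon\|c\|_*,\ C_\varepsilon\lambda^n|c|\big),$$
where $C$ does not depend on $\varepsilon$. Take $\varepsilon<1/C$. Then $\|c\|_*\le C_\varepsilon\lambda^n|c|$, which contradicts Proposition 2.3 for large $n$. ∎

*Proof of Theorem 1.1.* Every $L_n$ has genus zero and $E$ is not isotrivial. So a point of order $N$ in $E(L_\infty)$ forces $X_1(N)$ to have genus zero, and the torsion subgroup of $E(L_\infty)$ is finite.

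By Proposition 6.1, $E(L_\infty)$ modulo torsion embeds in $E(L_{n_0})\otimes\mathbb R$ for some $n_0$. This is a finite-dimensional Euclidean space for the canonical height normalised relative to $\mathbb C(t)$.

Hindry and Silverman [HS] proved Lang's height conjecture over function fields of characteristic zero: the canonical height of a non-torsion point is at least a positive constant, depending only on the genus, times the degree of the minimal discriminant. Over $L_n$ this degree is at least $d_n\deg j(E)$. Hence the normalised heights of the non-torsion points of $E(L_\infty)$ are bounded away from zero. The image of $E(L_\infty)$ is therefore discrete, so it is finitely generated. ∎
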